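\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathsf{H}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Vb}{\overline{\mathsf{V}}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\NAT}{\mathcal{NAT}}
\newcommand{\Nmb}{\mathsf{Nmb}}
\newcommand{\Con}{\mathsf{Con}^{\mathsf{pred}}}
\newcommand{\ain}{\mathrel{\varepsilon}}
\newcommand{\lra}{\leftrightarrow}

\begin{document}
\title{A short proof that a weak set theory\\ proves its own consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pakhomov showed that the weak set theory $\HH_{<\omega}$ proves its own Hilbert-style consistency, as does its higher order version $\HH^\omega_{<\omega}$. We give a short self-contained proof of both results, under the original assumptions on the arithmetization. It rests on one construction: in a model of the base theory $\HH$, the finite ordinals up to a nonstandard $q$ form an initial segment of a model of elementary arithmetic that contains towers of twos of height almost $q$. No auxiliary set theory is used, and the higher order case needs no separate argument.
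\end{abstract}

\section{Introduction}
G\"odel's second incompleteness theorem \cite{God31} reaches very weak theories. Pudl\'ak \cite{Pud85} showed that if a consistent c.e.\ theory contains Robinson's arithmetic $\mathsf{Q}$, then it cannot prove the usual sentence asserting that no Hilbert-style proof from its axioms ends in a contradiction. The situation changes when the successor function is allowed to be partial. Willard \cite{Wil01,Wil06} found theories of this kind that do prove their own Hilbert-style consistency, with the help of axioms obtained by diagonalization. Pakhomov \cite{Pak19} then gave an example without self-referential axioms. The purpose of this paper is to simplify the proof of his theorem.

Pakhomov's first-order theory $\HH$ has the predicate $\in$, a unary function symbol $\Vb$, and the following axioms:
\begin{enumerate}
\item $x=y\lra\forall z\,(z\in x\lra z\in y)$ (Extensionality);
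\item $\exists y\forall z\,(z\in y\lra z\in x\land\varphi)$, for all $\varphi$ in which $y$ is not free (Separation);
\item $y\in\Vb(x)\lra(\exists z\in x)\,y\subseteq\Vb(z)$ (the axiom for $\Vb$).
\end{enumerate}
Every non-empty level of the cumulative hierarchy is a model, with $\Vb(x)$ the first level that includes $x$. The higher order theory $\HH^\omega$ is a many sorted theory with types $0,1,2,\dots$, where type $0$ consists of the sets. It has membership predicates $\ain$ between consecutive types, extensionality and full comprehension for them, and the three axioms above with $z\ain Y$ in place of $\varphi$. By comprehension it proves Separation for all its formulas, so it contains $\HH$.

Let $\Nmb_0(x)$ be $\forall y\,y\notin x$, and let $\Nmb_{n+1}(x)$ be
$$\exists y\,\bigl(\Nmb_n(y)\land\forall z\,(z\in x\lra z=y\lor z\in y)\bigr).$$
Adding all the axioms $\exists x\,\Nmb_n(x)$ to $\HH$ and $\HH^\omega$ gives $\HH_{<\omega}$ and $\HH^\omega_{<\omega}$. Arithmetic is expressed in these theories on the finite ordinals, with partial operations. The theorem is that $\HH$ proves the consistency of $\HH_{<\omega}$, and $\HH^\omega$ proves the consistency of $\HH^\omega_{<\omega}$ \cite[Theorems 5.4 and 4.2]{Pak19}. We obtain both at once, by showing that $\HH$ proves both consistency statements.

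The original proof, which is the only one we know, passes through a further set theory $\EA^{\mathsf{set}}$. It develops the theory of ranks, gives two axiomatizations of $\EA^{\mathsf{set}}$, and shows that this theory is bi-interpretable with elementary arithmetic $\EA$, using cardinals in one direction. Then it relates $\EA^{\mathsf{set}}$ to $\HH^\omega$ by collapsing the types of a model, and to $\HH$ by a compactness argument. The latter misses the topmost numbers, which are recovered by an additional interpretation of arithmetic in pairs of numbers. Pakhomov notes that only one half of the bi-interpretation is needed \cite[Remark 4.3]{Pak19}, and he mentions, without giving it, a direct proof for $\HH^\omega$.

Of these steps we keep only the use of cardinals. Suppose that a model of $\HH$ contains a proof of a contradiction, witnessed by numbers up to $q$. Take the sets whose rank is infinitely far below $q$, and identify those of equal size. Since this quotient is formed outside the model, no representatives or rank estimates are needed. A bounded quantifier becomes a quantifier over subsets, and induction follows at once from Tarski's definition of finiteness. So the quotient is a model of $\EA$. Every ordinal up to $q$, even the topmost one, is counted by an explicit set of rank about $q/2$, so the proof of a contradiction survives in the quotient. But the sizes of the levels are towers of twos, and with these $\EA$ builds a finite model of the axioms used in the proof.

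The last step is Pakhomov's \cite[Lemma 4.1]{Pak19}, and we prove it again below. Sets of low rank and the halving of numbers also appear, in other forms, in \cite[Section 5]{Pak19}. The cardinal interpretation of $\EA$ goes back at least to Homolka's work on Mayberry's set theory; see \cite[Section 5]{Pet09}. Lemma \ref{found} adapts an argument of Scott \cite{Sco74}, in the form given by Button \cite[Section 3]{But21}, and Lemma \ref{fin} rests on Tarski's classical treatment of finite sets \cite{Tar24}. We use no result of \cite{Pak19}. Its bi-interpretability theorem and exact conservation theorems are of independent interest and are not reproved here.

\section{Theory $\HH$}
Throughout, ``definable'' means definable with parameters, and a class is a definable collection of sets.

\subsection{Foundation}
\begin{lem}\label{found}
In $\HH$, and also in $\HH^\omega$, every non-empty class has an $\in$-minimal member.
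\end{lem}
\begin{proof}
Suppose that $C$ is non-empty and every member of $C$ has an element in $C$. By Separation there are sets $a=\bigcap_{x\in C}\Vb(x)$ and $r=\{y\in a\mid y\notin y\}$. Given $x\in C$, choose $z\in x$ with $z\in C$. Then $r\subseteq a\subseteq\Vb(z)$, so $r\in\Vb(x)$. Hence $r\in a$, and therefore $r\in r\lra r\notin r$.
\end{proof}

\subsection{Ordinal arithmetic in $\HH$}\label{ord}
An \emph{ordinal} is a transitive set of transitive sets, and $<$ is $\in$. Any two ordinals are comparable. Otherwise take a minimal $\alpha$ that is incomparable with some ordinal, and a minimal $\beta$ incomparable with $\alpha$; then minimality and transitivity give $\alpha\subseteq\beta\subseteq\alpha$.

Put $0=\emptyset$, and $S(\alpha)=\alpha\cup\{\alpha\}$ if this set exists. It does exist when $\alpha<\beta$ for some $\beta$, by Separation from $\beta$, and then $S(\alpha)\le\beta$. A \emph{number} is an ordinal $a$ such that every ordinal $\le a$ is $0$ or a successor. By Lemma \ref{found}, induction on numbers holds for all formulas. There may be a largest number.

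The \emph{predicate-only} language of arithmetic has the atomic formulas $a=b$, $a\le b$, $c=S(a)$, $c=a+b$, $c=a\cdot b$ and $c=2^b$. A formula is $\Delta_0^{\mathsf{pred}}$ if its quantifiers are bounded by variables, and the classes $\Sigma_1^{\mathsf{pred}}$, $\Pi_1^{\mathsf{pred}}$ are obtained by prefixing existential, respectively universal, quantifiers. The translation $\NAT$ reads this language on the numbers, with the partial operations of ordinal arithmetic. All we need to know about them is that
\begin{equation}\label{rec}
\begin{aligned}
c=a+0&\lra c=a, & c=a+S(b)&\lra(\exists d\le c)(d=a+b\land c=S(d)),\\
c=a\cdot0&\lra c=0, & c=a\cdot S(b)&\lra(\exists d\le c)(d=a\cdot b\land c=d+a),\\
c=2^0&\lra c=S(0), & c=2^{S(b)}&\lra(\exists d\le c)(d=2^b\land c=d+d),
\end{aligned}
\end{equation}
whenever $S(b)$ exists. By induction on $b$, any two definitions that satisfy (\ref{rec}) are equivalent, both in $\HH$ and in $\HH^\omega$. So it does not matter which are used. For completeness, Appendix \ref{app} gives first-order ones.

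For a number $n$ put $\V_n=\Vb(n)$.

\begin{lem}\label{lev}
Theory $\HH$ proves the following for all numbers $m\le n$: $\V_0=\emptyset$, $\V_m\subseteq\V_n$, $n\subseteq\V_n$, and $\V_{n+1}=\Pow(\V_n)$ if $n+1$ exists.
\end{lem}
\begin{proof}
The axiom for $\Vb$ says that $y\in\V_n$ iff $y\subseteq\V_k$ for some $k<n$. This gives the first two claims, and with them the last. The third follows by induction, since $k\subseteq\V_k$ and $k<n$ imply $k\in\V_n$.
\end{proof}

\section{Cardinal arithmetic and the theory $\EA$}
Theory $\EA$ has the symbols $0,S,+,\cdot,2^x,\le$. Its axioms are induction for bounded ($\Delta_0$) formulas and
\begin{equation}\label{ea}
\begin{aligned}
&S(x)\ne0, &&S(x)=S(y)\to x=y,\\
&x+0=x, &&x+S(y)=S(x+y),\\
&x\cdot0=0, &&x\cdot S(y)=x\cdot y+x,\\
&2^0=S(0), &&2^{S(x)}=2^x+2^x,\\
&x\le0\lra x=0,\qquad &&x\le S(y)\lra x\le y\lor x=S(y).
\end{aligned}
\end{equation}
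The tower function is given by $2^0_0=0$ and $2^0_{x+1}=2^{2^0_x}$. In $\EA$ it is a partial function with a $\Delta_0$ graph that obeys these equations.

\begin{prop}\label{ext}
Let $\M\models\HH$ and let $q$ be a nonstandard number of $\M$. There are a model $\K\models\EA$ and a map $e$ such that
\begin{enumerate}
\item $e$ is an isomorphism, for the predicate-only language, from the numbers $\le q$ of $\M$ onto an initial segment of $\K$;
\item $2^0_r$ exists in $\K$ whenever $r<e(q)$ and $e(q)-r$ is nonstandard.
\end{enumerate}
\end{prop}

We fix $\M$ and $q$ for the rest of the section. All set-theoretic notions are those of $\M$.

\subsection{Sets of low rank}
Call a number $n$ \emph{low} if $n+k$ exists and is at most $q$ for every standard $k$. The low numbers form a non-empty initial segment closed under $S$. Let $W$ be the collection of all sets included in $\V_n$ for some low $n$. It is not definable in $\M$, and we shall never use it in an induction formula.

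By Lemma \ref{lev}, $W$ contains the low numbers, their levels, and all elements and subsets of its members. If $x,y\subseteq\V_n$ with $n$ low, then Separation yields
$$x\cup y\subseteq\V_n,\qquad \{x,y\},\ \Pow(x)\subseteq\V_{n+1},\qquad x\times y\subseteq\V_{n+2}.$$
So $W$ is closed under these operations and under the disjoint union $x\sqcup y=(x\times\{0\})\cup(y\times\{1\})$. Every definable map between members of $W$ has its graph in $W$.

Call a set \emph{finite} if every non-empty set of its subsets has a $\subseteq$-minimal member.

\begin{lem}\label{fin}
Every member of $W$ is finite in $\M$.
\end{lem}
\begin{proof}
Subsets of finite sets are finite. By induction up to a given low number, it is therefore enough to show that $\Pow(a)$ is finite whenever $a\in W$ is finite.

If not, take a minimal $b\subseteq a$ such that $\Pow(b)$ is not finite. Clearly $b\ne\emptyset$, so $b=c\cup\{u\}$ with $u\notin c$, and $\Pow(c)$ is finite. For $y\subseteq\Pow(b)$ put
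$$y_0=\{z\subseteq c\mid z\in y\},\qquad y_1=\{z\subseteq c\mid z\cup\{u\}\in y\}.$$
Then $y\subseteq y'$ iff $y_0\subseteq y_0'$ and $y_1\subseteq y_1'$. In a non-empty set of subsets of $\Pow(b)$, first make $y_0$ minimal, and then, keeping $y_0$ fixed, make $y_1$ minimal. The resulting $y$ is minimal. So $\Pow(b)$ is finite, a contradiction.
\end{proof}

\subsection{The model of $\EA$}
For $a,b\in W$ write $a\approx b$ if $\M$ contains a bijection from $a$ onto $b$. The domain of $\K$ is the quotient $W/{\approx}$, and $|a|$ is the class of $a$. We put
$$0=|\emptyset|,\quad S(|a|)=|a\sqcup1|,\quad |a|+|b|=|a\sqcup b|,\quad |a|\cdot|b|=|a\times b|,\quad 2^{|a|}=|\Pow(a)|,$$
and $|a|\le|b|$ iff $a\approx c$ for some $c\subseteq b$. These definitions respect $\approx$. Note that $S(|a|)=|a\cup\{u\}|$ for any $u\in W$ outside $a$.

In a $\Delta_0$ formula $\varphi$, replace each term $t$ by the set-theoretic expression $t^*$ built according to these clauses. Replace $s=t$ by $s^*\approx t^*$, replace $s\le t$ by $(\exists y\subseteq t^*)\,s^*\approx y$, and replace the quantifier bounds $y\le t$ by $y\subseteq t^*$. This gives a formula $\varphi^*$ in the language of $\HH$. The elements of $\K$ below or equal to $|b|$ are exactly the classes of the subsets of $b$, so induction on $\varphi$ shows that
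\begin{equation}\label{star}
\K\models\varphi(|a_1|,\dots,|a_k|)\iff\M\models\varphi^*(a_1,\dots,a_k)\qquad(a_1,\dots,a_k\in W).
\end{equation}
Thus bounded properties of $\K$ may be used in Separation and induction in $\M$.

\begin{lem}
$\K\models\EA$.
\end{lem}
\begin{proof}
The three middle lines of (\ref{ea}) come from the evident bijections
\begin{align*}
a\sqcup\emptyset&\approx a,& a\sqcup(b\sqcup1)&\approx(a\sqcup b)\sqcup1,\\
a\times\emptyset&\approx\emptyset,& a\times(b\sqcup1)&\approx(a\times b)\sqcup a,\\
\Pow(\emptyset)&\approx\emptyset\sqcup1,& \Pow(a\sqcup1)&\approx\Pow(a)\sqcup\Pow(a).
\end{align*}
A bijection from $a\sqcup1$ onto $b\sqcup1$ can be composed with a transposition so that it matches the two added points; hence $S$ is injective. A transposition also moves any proper subset of $b\sqcup1$ into the copy of $b$; hence $x\le S(y)$ implies $x\le y$ or $x=S(y)$. The rest of (\ref{ea}) is immediate.

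For induction, let $\varphi(x)$ be $\Delta_0$ with parameters, and suppose that $\varphi(|a|)$ fails. By (\ref{star}), the sets $b\subseteq a$ for which $\varphi(|b|)$ fails form a set in $\M$. By Lemma \ref{fin} one of them, say $b$, is minimal. If $b=\emptyset$, then $\varphi(0)$ fails. If $u\in b$, then $\varphi$ holds at $|b\setminus\{u\}|$ and fails at its successor $|b|$.
\end{proof}

\subsection{Ordinals and towers}
The ordinals close to $q$ do not belong to $W$. To count them, we arrange their elements in two rows.

\begin{proof}[Proof of Proposition \ref{ext}]
Induction in $\M$, using (\ref{rec}), shows that addition is monotone and that $S(b)+S(b)=S(S(b+b))$, either side being defined if the other is. Hence, again by induction, every number has a unique representation $b+b+i$ with $i<2$. Write $q=h+h+j$ in this way. Then $h$ is nonstandard, so $h+k\le h+h\le q$ for standard $k$. Thus $h$ is low. For $a\le q$ define
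$$F(a)=\{\langle b,i\rangle\in S(h)\times2\mid b+b+i\text{ exists and is}<a\},\qquad e(a)=|F(a)|.$$
The map $F$ is definable and takes values in $W$. We have $F(0)=\emptyset$, and for $a<q$ the set $F(S(a))$ is $F(a)$ with exactly one new pair. Therefore
$$e(0)=0,\qquad e(S(a))=S(e(a))\quad(a<q).$$
By (\ref{star}), any $\Delta_0$ statement about values of $e$ is a definable property of their arguments. This justifies the following inductions in $\M$.

Induction on $b\le q$ shows that $e(a)<e(b)$ for all $a<b$. For a fixed $\kappa\in\K$, it also shows that if $\kappa\le e(b)$, then $\kappa=e(a)$ for some $a\le b$. So $e$ is an order isomorphism onto $[0,e(q)]$, and hence it respects the graph of $S$. The equivalences (\ref{rec}) hold in both $\M$ and $\K$, and their quantifiers stay within these two segments. So induction on $b\le q$ gives, for all $a,c\le q$,
$$\M\models c=a+b\iff\K\models e(c)=e(a)+e(b).$$
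The same induction then applies to $c=a\cdot b$ and to $c=2^b$. This proves the first claim.

If $r<e(q)$ and $e(q)-r$ is nonstandard, then $r=e(n)$ for a low $n$. For $m<n$ we have $|\V_{m+1}|=2^{|\V_m|}$, by Lemma \ref{lev}. So induction on $m\le n$ gives $\K\models|\V_m|=2^0_{e(m)}$. In particular $2^0_r$ exists.
\end{proof}

\section{Consistency Proof}
Let $T$ be $\HH_{<\omega}$ or $\HH^\omega_{<\omega}$. A \emph{refutation} is a Hilbert-style proof of $\exists x\,\lnot x=x$ from the axioms of $T$. We identify proofs with their G\"odel numbers. Let $t(p)$ be the number of types that occur in a proof $p$. Let $n(p)$ be the largest $n$ such that $p$ uses the axiom $\exists x\,\Nmb_n(x)$, or $0$ if there is none.

We allow the same arithmetizations as \cite[Section 4]{Pak19}. That is, $\EA$ can carry out the usual manipulations of formulas and proofs, and it proves that $p$ is at least $2t(p)$ and at least twice the length of each formula in $p$. Since $\Nmb_n$ has more than $2n$ symbols, $\EA$ proves
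\begin{equation}\label{size}
n(p)+t(p)\le\tfrac14p+\tfrac12p=\tfrac34p.
\end{equation}
Let $\exists\vec y\,\delta(p,\vec y)$, with $\delta\in\Delta_0^{\mathsf{pred}}$, be any formula that is equivalent in $\EA$ to ``$p$ is a refutation''. The sentence $\Con(T)$ is $\forall p\,\lnot\exists\vec y\,\delta(p,\vec y)$.

We use Ackermann's coding \cite{Ack37}, in which the elements of a number are the positions of the ones in its binary expansion. Theory $\EA$ proves that this coding is extensional, that the elements of $y$ are all below $v$ iff $y<2^v$, and that every $\Delta_0$-definable subset of $[0,v)$ has a code \cite[Section I.1(b)]{HP93}.

\begin{lem}\label{sound}
$\EA$ proves that if $p$ is a refutation, then $2^0_{n(p)+t(p)}$ does not exist.
\end{lem}
\begin{proof}
We reason in $\EA$. Let $n=n(p)$ and $t=t(p)$, and suppose that $2^0_{n+t}$ exists. For $i\le n+t$ let $D_i=[0,2^0_i)$. These sets increase with $i$, and $D_{i+1}$ consists of the codes of all subsets of $D_i$. Let the types in $p$ be $0=k_0<\dots<k_{t-1}$. We define a finite structure by taking $D_{n+1+j}$ as the domain of type $k_j$ and reading all membership predicates by Ackermann's coding. For $x\in D_{n+1}$ let $\rho(x)\le n$ be the least $i$ with $x\subseteq D_i$, and let $\Vb(x)\in D_{n+1}$ be the code of $D_{\rho(x)}$.

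Satisfaction of a formula in a finite structure is computed by a table indexed by its subformulas and the assignments to its variables. The size of the table is elementary in the formula and the structure. So satisfaction is $\Delta_0$ and obeys Tarski's clauses, and in particular every definable subset of a domain has a code.

The domain $D_{n+1}$ is transitive and closed under subsets, so Extensionality and Separation hold. If both $k$ and $k+1$ occur in $p$, they are adjacent in our list of types, so the higher order extensionality and comprehension axioms in $p$ hold. Since $y\in D_i$ iff $\rho(y)<i$, we have
\begin{align*}
y\in\Vb(x)&\iff\rho(y)<\rho(x)\iff x\not\subseteq D_{\rho(y)}\\
&\iff(\exists z\in x)\,\rho(y)\le\rho(z)\iff(\exists z\in x)\,y\subseteq\Vb(z).
\end{align*}
Finally, by induction on $i\le n$, some member of $D_{i+1}$ satisfies $\Nmb_i$. Indeed, $0$ satisfies $\Nmb_0$, and if $i<n$ and $x\in D_{i+1}$, then $x\cup\{x\}\in D_{i+2}$.

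Thus all the non-logical axioms in $p$ are true under all assignments. So are the logical axioms, and the rules preserve this property. By $\Delta_0$ induction along $p$, the sentence $\exists x\,\lnot x=x$ is true in the structure, which is absurd.
\end{proof}

\begin{thm}\label{main}
$\HH$ proves $\NAT(\Con(\HH_{<\omega}))$ and $\NAT(\Con(\HH^\omega_{<\omega}))$. Hence so does $\HH^\omega$, and each of $\HH_{<\omega}$ and $\HH^\omega_{<\omega}$ proves its own consistency.
\end{thm}
\begin{proof}
Otherwise, by the completeness theorem, some model $\M$ of $\HH$ has numbers $p,\vec y$ that satisfy $\delta(p,\vec y)$. Let $q$ be the largest of them. If $q$ is nonstandard, take $\K$ and $e$ from Proposition \ref{ext}. If $q$ is standard, take $\K=\mathbb N$; by (\ref{rec}), the obvious map $e$ is again an isomorphism from $[0,q]$ onto an initial segment.

As $\delta$ is $\Delta_0^{\mathsf{pred}}$, we have $\K\models\delta(e(p),e(\vec y))$. So $e(p)$ is a refutation in $\K$. By (\ref{size}), the number $r=n(e(p))+t(e(p))$ is at most $\frac34e(q)$. Thus either $\K=\mathbb N$ or $e(q)-r$ is nonstandard. In both cases $2^0_r$ exists in $\K$, contrary to Lemma \ref{sound}.
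\end{proof}

\begin{rem}
The same argument applies to any $\Pi_1^{\mathsf{pred}}$ sentence $\varphi$. Let $\theta<1$ be a positive rational. If $\EA$ proves $\varphi$ relativized to the numbers $x$ for which $2^0_{\lfloor\theta x\rfloor}$ exists, then $\HH\vdash\NAT(\varphi)$. For $\theta=\frac12$ this is \cite[Corollary 5.3]{Pak19}; the general case is announced there without proof.
\end{rem}

\appendix
\section{Defining the operations in $\HH$}\label{app}
Here we give formulas that satisfy (\ref{rec}) provably in $\HH$. They serve only to make the definition of $\NAT$ self-contained.

Let $u<v<m$ be numbers. The interval $v\setminus u$ determines $u$ and $v$. It belongs to $\V_m$, because it is included in $v\subseteq\V_v$. So a definable binary relation $R$ on $m$ is coded by the three sets
$$\{u<m\mid uRu\},\quad\{v\setminus u\mid u<v<m,\ uRv\},\quad\{v\setminus u\mid u<v<m,\ vRu\},$$
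which exist by Separation. Thus $\HH$ can quantify over binary relations on any number, even the largest.

Let $G$ be a definable partial function on numbers. Say that $c=G^b(s)$ if either $b=0$ and $c=s$, or $b=S(b')$ and there is a coded function $f\colon b\to\max(b,c)$ with
$$f(0)=s,\qquad f(S(i))=G(f(i))\ \text{ for }i<b',\qquad c=G(f(b')).$$
Define in turn $a+b=S^b(a)$, then $a\cdot b=G^b(0)$ for $G(x)=x+a$, and then $2^b=G^b(S(0))$ for $G(x)=x+x$. In each case a sequence $f(0),\dots,f(b'),c$ that obeys the recursion is strictly increasing or constantly zero. So the bound $\max(b,c)$ on the values of $f$ is automatic. Removing the last value of $f$, or appending one, now gives the two directions of the equivalences in the right column of (\ref{rec}). The left column holds by definition.

\end{document}
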